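\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\title{Sharp conditions for the central limit theorem in the $\beta$-model\\ for undirected random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yan \& Xu (2013) proved that the maximum likelihood estimator in the $\beta$-model on $t$ vertices is asymptotically normal if the largest absolute parameter $L_t$ is $o(\log\log t)$. We show that the weakest condition on $L_t$ giving their conclusion is $e^{2L_t}=o(t^{1/2})$. Beyond this point a bias appears, but after a nonrandom recentring normality persists, with the same variance, in the whole range $e^{2L_t}=o(t)$. We also prove two central limit theorems that need no bound on $L_t$. Examples show that the conditions are sharp.
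\end{abstract}

\section{Introduction}
The $\beta$-model describes a random graph on $t$ vertices with independent edges, in which distinct vertices $i$ and $j$ are adjacent with probability
\[
p_{i,j}=\sigma(\beta_i+\beta_j),\qquad \sigma(x)=e^x/(1+e^x).
\]
Since there is one parameter for each vertex, the dimension grows with the data, as in the work of Simons \& Yao (1999) on the Bradley--Terry model. Chatterjee et al.\ (2011) proved that the maximum likelihood estimator is consistent, Rinaldo et al.\ (2013) characterized its existence, and Yan \& Xu (2013) proved its asymptotic normality when $L_t=\max_i|\beta_i|$ is $o(\log\log t)$.

Later expansions of the estimator allow $e^{L_t}$ to be a small power of $t$ (Yan et al., 2016, 2023). Shao et al.\ (2021) treat a ridge-penalized estimator at edge densities close to $(\log t)/t$ when the parameters are nearly equal. For general parameters in $[-L_t,L_t]$ and a bounded penalty, their uniform error bound needs $e^{2L_t}=O\{(t/\log t)^{1/4}\}$. Feng et al.\ (2026) prove normality of a different estimator, based on cycle counts, when $\max_i\beta_i\to-\infty$. Vojnovi\'c \& Wang (2026) show that the maximum likelihood estimator exists with high probability if $te^{-2L_t}$ exceeds a large multiple of $\log t$. For the Bradley--Terry model with bounded parameters on a general graph, Han et al.\ (2026) bound the nonlinear part of the error by a multiple of $(\log t)^2$ over the spectral gap, and deduce normality when the linear part dominates this bound.

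Here we find the exact range of $L_t$ in which the theorem of Yan \& Xu holds, and the larger exact range in which it holds after recentring. We then dispense with $L_t$. The method is to bound the mean and the variance of the nonlinear part separately, the latter by the Efron--Stein inequality. Lei et al.\ (2018) used a Poincar\'e-type inequality to obtain normality about the mean in robust regression. Our last theorem also uses electrical networks, which Chen (2023) and Han et al.\ (2026) applied to paired comparisons. It rests on a bound for the $\ell_1$ length of an electrical flow, a quantity studied by Schild et al.\ (2017).

\section{Main results}
Let $t\ge3$, let $\beta\in R^t$ depend on $t$, and let $d=(d_1,\ldots,d_t)^T$ be the vector of degrees. The likelihood equations are
\begin{equation}\label{mle}
d_i=\sum_{j\ne i}\sigma(\hat\beta_i+\hat\beta_j)\quad(i=1,\ldots,t).
\end{equation}
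The Fisher information $V=(v_{i,j})=\mathrm{cov}(d)$ has off-diagonal entries $\sigma'(\beta_i+\beta_j)$ and diagonal entries $v_i=\sum_{j\ne i}v_{i,j}$. Put $G=\mathrm{diag}(v_1,\ldots,v_t)$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line. Our starting point is the following result.

\begin{theorem}[Yan \& Xu, 2013]\label{YX}
Suppose $L_t=o(\log\log t)$. Then \eqref{mle} is solvable with probability tending to one, and for each fixed $r$ the first $r$ coordinates of $G^{1/2}(\hat\beta-\beta)$ converge in distribution to $N(0,I_r)$.
\end{theorem}

One isolated vertex makes \eqref{mle} unsolvable, although the likelihood may still determine the other coordinates. We therefore say that $\hat\beta_i$ is \emph{defined} if the $i$th coordinate has the same finite limit along all sequences on which the likelihood tends to its supremum, and $\hat\beta_i$ is then this limit. If \eqref{mle} has a solution, it is unique and agrees with this definition.

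\begin{theorem}\label{box}
Let $D=te^{-2L_t}$.

(a) If $D\to\infty$, there is a nonrandom vector $b$ with $\max_i|b_i|\le C/D$ such that, for each fixed $r$, the estimates $\hat\beta_1,\ldots,\hat\beta_r$ are defined with probability tending to one and
\[
v_i^{1/2}(\hat\beta_i-\beta_i-b_i)=v_i^{-1/2}\{d_i-E(d_i)\}+O_p(D^{-1/2})\quad(i=1,\ldots,r).
\]
The first $r$ coordinates of $G^{1/2}(\hat\beta-\beta-b)$ converge in distribution to $N(0,I_r)$.

(b) If $D-\log t\to\infty$, then \eqref{mle} is solvable with probability tending to one.
\end{theorem}

Appendix 2 contains the proof. The shift $b_i$ is negligible when $v_i=o(D^2)$, and $v_i\le t/4$. This gives the sufficiency in the next statement, and Example 1 gives the necessity.

\begin{corollary}\label{cor}
Let $\bar L_t\ge0$. The conclusion of Theorem \ref{YX} holds for every sequence of parameters with $L_t\le\bar L_t$ if and only if $\frac14\log t-\bar L_t\to\infty$.
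\end{corollary}

\begin{remark}
Neither condition in Theorem \ref{box} can be weakened. Take all $\beta_i=-L_t$. Vertex 1 is isolated with probability at least $e^{-D}$, and then $\hat\beta_1$ is not defined. Along a subsequence on which $D-\log t$ is bounded above, some vertex is isolated with probability bounded away from zero (Erd\H{o}s \& R\'enyi, 1960).
\end{remark}

The bias needs large parameters of both signs. If the parameters are bounded above, they may be arbitrarily negative.

\begin{theorem}\label{oneside}
Suppose that $\max_i\beta_i\le L_0$ for a constant $L_0$, and that $v_1,\ldots,v_r\to\infty$, where $r$ is fixed. Then $\hat\beta_1,\ldots,\hat\beta_r$ are defined with probability tending to one, and the first $r$ coordinates of $G^{1/2}(\hat\beta-\beta)$ converge in distribution to $N(0,I_r)$.
\end{theorem}

The condition $v_i\to\infty$ is necessary here, since otherwise the probability that $i$ is isolated does not tend to zero. Theorem \ref{oneside} covers, for maximum likelihood, the whole regime in which Feng et al.\ (2026) treat their estimator.

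Finally let $\beta$ be arbitrary, and define
\[
\lambda=\min\{u^TVu:\ u\in\{-1,0,1\}^t,\ u\ne0\}.
\]
This is at least the smallest eigenvalue of $V$, and at least $1/\max_i(V^{-1})_{i,i}$. Proposition \ref{inverse} in Appendix 1 bounds $V^{-1}$ in terms of $\lambda$ and leads to the following theorem. Theorems \ref{oneside} and \ref{general} are proved in Appendix 3.

\begin{theorem}\label{general}
There is an absolute constant $C_0$ with the following property. If $\lambda\ge C_0\log t$, then \eqref{mle} is solvable with probability at least $1-1/t$, and there is a nonrandom vector $b$ with $|b_i|\le C(1+|\beta_i|)/\lambda$ such that, for every sequence of nonzero vectors $a\in R^t$,
\[
(a^TV^{-1}a)^{-1/2}\,a^T(\hat\beta-\beta-b)\to N(0,1)\quad\text{in distribution}.
\]
\end{theorem}

\begin{remark}
Example 2 shows that the order $\log t$ is necessary, even for a single coordinate. We have not determined the best $C_0$. The vectors $b$ in Theorems \ref{box} and \ref{general} depend on $\beta$, and we do not address their estimation.
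\end{remark}

\section{Examples}
\begin{example}
Fix $\kappa>0$, let $e^{2L_t}=\kappa t^{1/2}$, and take $\beta_1=L_t$ and $\beta_2=\cdots=\beta_t=-L_t$. We show that
\begin{equation}\label{shift}
v_1^{1/2}(\hat\beta_1-\beta_1)\to N(\kappa/4,1)\quad\text{in distribution}.
\end{equation}
If the condition in Corollary \ref{cor} fails, these parameters satisfy $L_t\le\bar L_t$ along a subsequence for some $\kappa$. Thus \eqref{shift} completes the proof of the corollary.

Here $D=t^{1/2}/\kappa$, $v_1=(t-1)/4$ and $v_j\sim D$ for $j\ge2$. By Theorem \ref{box}(b) we may assume that $\hat\beta$ exists. Put $\delta=\hat\beta-\beta$, $\xi=d-E(d)$ and $\eta=\{(\log t)/D\}^{1/2}$. Bernstein's inequality and \eqref{tau} in Appendix 2 give $\|\delta\|_\infty=O_p(\eta)$. Then \eqref{vertex} and Lemma \ref{ES}, applied at $x=-L_t$, give $\delta_j=\xi_j/v_j+O_p(\eta^2)$ uniformly in $j\ge2$.

Let $m_1$ and $m_2$ be the averages of $\delta_j$ and $\delta_j^2$ over $j\ge2$. For distinct $j,k\ge2$ we have $\var(\xi_j^2)=O(D^2)$ and $\mathrm{cov}(\xi_j^2,\xi_k^2)=O(1)$, so $m_2=\{1+o_p(1)\}/D$. By \eqref{mle}, the fitted and observed numbers of edges among the vertices $2,\ldots,t$ agree. Expanding this identity to second order and dividing by $\binom{t-1}{2}\sigma'(-2L_t)$ gives
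\[
2m_1+\{1+o_p(1)\}(m_2+m_1^2)=O_p\{(tD)^{-1/2}\}=o_p(1/D).
\]
Since $m_1=o_p(1)$, it follows that $m_1=-\{1+o_p(1)\}/(2D)$. As $\sigma''(0)=0$, the equation for vertex 1 reads $\xi_1/v_1=\delta_1+m_1+O_p(\eta^3)$. Now $\eta^3=o(t^{-1/2})$ and $v_1^{1/2}/(2D)\to\kappa/4$, which proves \eqref{shift}.
\end{example}

\begin{example}
Let $t=s(2s+1)$ and define $h$ by $s^2e^{-h}=\kappa\log t$. For $k=-s,\ldots,s$, let level $k$ consist of $s$ vertices with parameter $kh$. Consider a nonzero $u\in\{-1,0,1\}^t$. We have $u^TVu\ge(s-2)/4$ unless there are constants $c_k$, with $c_0=0$, such that $u=\pm c_k$ on level $\pm k$. In that case $c_k\ne c_{k-1}$ for some $k\ge1$, and the set $\Gamma_k$ of the $2s^2$ pairs joining level $\pm k$ to level $\mp(k-1)$ contributes at least $2s^2\sigma'(h)$. Hence $\lambda\ge\{2\kappa-o(1)\}\log t$. For large $\kappa$, Theorem \ref{general} applies although $L_t$ is of order $t^{1/2}\log t$.

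Now take $\kappa=1/5$, so that eventually $\lambda\ge(\log t)/3$. Call a pair exceptional if it is an edge and $\beta_i+\beta_j<0$, or a non-edge and $\beta_i+\beta_j>0$. The expected number of exceptional pairs with $|\beta_i+\beta_j|\ge2h$ is $O(s^3e^{-2h})=o(1)$. The sets $\Gamma_1,\ldots,\Gamma_s$ are disjoint, and each contains no exceptional pair with probability at least $t^{-2/5}$. With probability tending to one, some $\Gamma_k$ therefore contains none. The likelihood then increases everywhere in the direction $u_i=\sgn(\beta_i)1(|\beta_i|\ge kh)$, so $\hat\beta_i$ is not defined for any vertex of level $s$.
\end{example}

\section*{Appendix 1}
The following notation is used in all three appendices. For a pair $\alpha=\{i,j\}$, let $1_\alpha$ be the sum of the $i$th and $j$th unit vectors. Write $u_\alpha=u_i+u_j$ for $u\in R^t$, and put
\[
w_\alpha=\sigma'(\beta_\alpha),\quad V(\theta)=\sum_\alpha\sigma'(\theta_\alpha)1_\alpha1_\alpha^T,\quad \|u\|_V^2=u^TVu,\quad R_{\alpha,\gamma}=1_\alpha^TV^{-1}1_\gamma .
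\]
Sums and maxima over pairs are over $i<j$. We use without comment the facts
\[
e^{-|x|}/4\le\sigma'(x)\le e^{-|x|},\quad |\sigma''|\le\sigma',\quad \sigma'(x+h)\le e^{|h|}\sigma'(x),\quad V\preceq2G.
\]
Let $d^\gamma$ be the degree vector after the edge indicator of $\gamma$ is flipped. The Efron--Stein inequality (Efron \& Stein, 1981; Steele, 1986) states that
\begin{equation}\label{es}
\var\{f(d)\}\le\sum_\gamma w_\gamma E[\{f(d^\gamma)-f(d)\}^2].
\end{equation}

\begin{proposition}\label{inverse}
If $\lambda$ exceeds an absolute constant, there are numbers $\ell_\alpha$, indexed by all $\alpha=\{i,j\}$ including $i=j$, such that $1\le\ell_\alpha\le\min\{t,C(1+|\beta_\alpha|)\}$ and
\begin{gather}
\sum_\gamma(3/2)^{\ell_\gamma}w_\gamma|u_\gamma|^q\le C\sum_\gamma w_\gamma|u_\gamma|^q\quad(u\in R^t;\ q=1,2),\label{P1}\\
\sum_\gamma(3/2)^{\ell_\gamma}w_\gamma|R_{\alpha,\gamma}|\le C\ell_\alpha,\qquad\max_\gamma|R_{\alpha,\gamma}|\le C\ell_\alpha/\lambda.\label{P2}
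\end{gather}
\end{proposition}

We deduce this from a lemma on networks. Let $A$ and $B$ be disjoint, finite, nonempty sets of nodes, each node $z$ having a real position $x_z$. Join every $a\in A$ to every $b\in B$ with conductance $c_{a,b}=\sigma'(x_a-x_b)$. Let $U^{y,z}$ be a potential of the unit current from $y$ to $z$.

\begin{lemma}\label{network}
There is a map $k:A\cup B\to\{1,\ldots,|A|\}$ with $|k(y)-k(z)|\le C(1+|x_y-x_z|)$ such that, for all functions $U$, all nodes $y,z$ and $q=1,2$,
\begin{gather}
\sum_{a,b}(3/2)^{|k(a)-k(b)|}c_{a,b}|U(a)-U(b)|^q\le C\sum_{a,b}c_{a,b}|U(a)-U(b)|^q,\label{N1}\\
\sum_{a,b}c_{a,b}|U^{y,z}(a)-U^{y,z}(b)|\le C\{1+|k(y)-k(z)|\}.\label{N2}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: cells.} Order the nodes by position, breaking ties arbitrarily. For a side $S\in\{A,B\}$ and real $s$, let $P^S_s$ be the probability on $S$ proportional to $e^{-|x_z-s|}$. Call an interval $J$ of nodes \emph{heavy} if for each side $S$ there is $z\in J$ with $P^S_{x_z}(J)\ge1/2$. The set of all nodes is heavy, a single node is not, and an interval containing a heavy interval is heavy.

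Starting from the left, repeatedly remove the shortest heavy initial interval, and add any final remainder to the last interval removed. This gives heavy cells $J_1,J_2,\ldots$, each a union of at most three intervals that are not heavy. Let $k(z)$ be the index of the cell of $z$, and write $S_k=S\cap J_k$, which is nonempty.

If several cells lie in a real interval of length one, each contains at least a fraction $1/(2e)$ of their nodes in $A$, so there are at most five of them. This gives the bound on $|k(y)-k(z)|$. Put $\mu_z=e^{x_z}$ and $\nu_z=e^{-x_z}$. Heaviness gives $\mu(S_k)\ge\sum_{j<k}\mu(S_j)$ and $\nu(S_k)\ge\sum_{j>k}\nu(S_j)$, whence
\begin{equation}\label{geom}
\mu(S_j)\le2^{1-(k-j)}\mu(S_k),\qquad\nu(S_k)\le2^{1-(k-j)}\nu(S_j)\quad(j\le k).
\end{equation}

\emph{Step 2: proof of \eqref{N1}.} By symmetry it suffices to treat edges with $k(b)\ge k(a)+3$. For $j<k$ let
\[
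E_{j,k}=\sum_{a\in A_j,\,b\in B_k}\mu_a\nu_b|U(a)-U(b)|^q,
\]
and note that $c_{a,b}\le\mu_a\nu_b\le4c_{a,b}$ in this sum. Draw $a_i\in A_i$ and $b_i\in B_i$ independently, with probabilities proportional to $\mu$ and $\nu$ respectively. For $k\ge j+3$, the triangle inequality along the path $a_j,b_{j+2},a_{j+1},b_{j+3},\ldots,a_{k-2},b_k$, together with \eqref{geom}, gives
\[
E_{j,k}\le C(k-j)2^{-(k-j)}\sum_{i=j}^{k-2}(E_{i,i+1}+E_{i,i+2}).
\]
Multiply by $(3/2)^{k-j}$ and sum. Since $\sum_nn^2(3/4)^n<\infty$, we obtain \eqref{N1}.

\emph{Step 3: for any $U=U^{y,z}$, the edges touching a given cell carry total absolute current at most $C$.} The edges leaving $\{U>h\}$ carry current at most one in total, as do those leaving $\{U\ge h\}$. So the edges that \emph{meet} $h$, meaning that $h$ lies weakly between the potentials of their ends, carry at most two. Suppose that $T$ lies in one side, $\pi$ is a probability on the other, and $c_{n,n'}\ge m_n\pi(n')$ for $n\in T$. If $h$ is a $\pi$-median of $U$, counting only edges that meet $h$ gives
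\begin{equation}\label{median}
\sum_{n\in T}m_n|U(n)-h|\le4.
\end{equation}

First split the ordered nodes into a left and a right part. For $a$ on the left and $b$ on the right, $c_{a,b}$ is within a factor four of a product $m\pi(a)\pi'(b)$, with $\pi,\pi'$ probabilities. Let $h,h'$ be the corresponding medians of $U$. By \eqref{median}, $mE_\pi|U-h'|\le C$ and $mE_{\pi'}|U-h|\le C$. Also $|h-h'|\le2E_\pi|U-h'|$. These edges therefore carry at most $C$, and the same holds with $A$ and $B$ interchanged.

Next let $J$ be an interval that is not heavy, say because of side $A$. For each $b\in B\cap J$, the measure $P^A_{x_b}$ puts mass at least $1/4$ to the left of $J$ or to its right. Let $T$ be the set of $b$ of the first kind; the second kind is treated in the same way. Then \eqref{median} applies with $\pi$ proportional to $\mu$ on the part of $A$ to the left of $J$, and $m_b=\sum_ac_{a,b}/16$. If $U(b)\ge h$, the outflow from $b$ along edges not meeting $h$ is at most $16m_b|U(b)-h|$. If $U(b)<h$, the same holds for the inflow. Inflow equals outflow except at $y$ and $z$, where they differ by one. So the edges touching $T$ carry at most $C$, and hence so do the edges inside $J$.

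An edge touching a cell lies inside one of three such intervals or crosses one of four splits. This proves the claim.

\emph{Step 4: decay of harmonic functions.} Let $W$ be harmonic at every node of $J_{\ge k_0}$, the union of the cells of index at least $k_0$, and let $\Omega$ be its oscillation over all nodes. We show that its oscillation over $J_{\ge k}$ is at most $\Omega\rho^{k-k_0}$. Here $\rho<1$ is a constant so close to one that
\[
\epsilon=\sum_{j\ge0}2^{2-j}(\rho^{-j}-\rho)<\rho/30 .
\]
The claim is trivial for $k\le k_0$. Suppose it holds up to $k\ge k_0$ and fails at $k+1$. Normalize so that $\Omega\rho^{k-k_0}=1$ and $W$ has minimum $0$ and maximum $M>\rho$ on $J_{\ge k+1}$. On $J_{k-j}$, for $j\ge0$, the negative parts of $W$ and $M-W$ are at most $\rho^{-j}-\rho$. Let $s$ lie in the convex hull $\mathcal I$ of the positions in $J_k$. By \eqref{geom}, $P^S_s(J_{k-j})\le2^{2-j}$, so both negative parts have $P^S_s$-mean at most $\epsilon$.

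Let $z$ minimize $W$ over $J_{\ge k+1}\cup\{n:x_n>s\}$, and let $S$ be the side opposite to $z$. Then $W(z)\le0$, $x_z\ge s$, and $W$ is harmonic at $z$. For $n\in S$, the ratio of $c_{z,n}$ to $e^{s-x_z}e^{-|x_n-s|}$ is at least $1/4$. It is at most one if $W(n)<W(z)$, since then $x_n\le s$. Thus $\sum_nc_{z,n}\{W(n)-W(z)\}=0$ yields $P^S_sW_+\le4P^S_sW_-$, and so $P^S_s|W|\le5\epsilon$. Likewise $P^{S'}_s|M-W|\le5\epsilon$ for some side $S'$.

As $M>10\epsilon$, no side satisfies both inequalities. By continuity $S$ and $S'$ do not depend on $s\in\mathcal I$; say $S=B$ and $S'=A$. Harmonicity gives $|W(a)|\le4P^B_{x_a}|W|\le20\epsilon$ for $a\in A_k$. Choosing $s$ with $P^A_s(J_k)\ge1/2$, we get $(M-20\epsilon)/2\le5\epsilon$, a contradiction.

\emph{Step 5: proof of \eqref{N2}.} Let $k(y)\le k(z)$. By Step 3, the edges that touch or jump over the cells $J_{k(y)},\ldots,J_{k(z)}$ carry at most $C\{1+k(z)-k(y)\}$. For $k<k(y)$, consider the edges whose right end is in $J_k$, and sum over them to form
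\[
W=\sum\sgn\{U^{y,z}(a)-U^{y,z}(b)\}\,c_{a,b}U^{a,b}.
\]
By reciprocity, $U^{a,b}(y')-U^{a,b}(z')=U^{y',z'}(a)-U^{y',z'}(b)$ for all $y',z'$. Hence these edges carry current $W(y)-W(z)$, and Step 3 bounds the oscillation of $W$ by $C$. Since $W$ is harmonic on $J_{\ge k+1}$, Step 4 gives $W(y)-W(z)\le C\rho^{k(y)-k-1}$, which is summable in $k$. The edges to the right of $J_{k(z)}$ are treated symmetrically.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inverse}]
Apply Lemma \ref{network} with nodes $a_i$ at $\beta_i$ and $b_i$ at $-\beta_i$. Put
\[
\ell_{\{i,j\}}=1+\max\{|k(a_i)-k(b_j)|,|k(a_j)-k(b_i)|\}.
\]
The network contains the edges $a_ib_i$, which correspond to loops and must be removed. Let $\cE_q(u)=\sum_\gamma w_\gamma|u_\gamma|^q$ and
\[
\cE_q^+(u)=\cE_q(u)+2^{q-1}\sum_i\sigma'(2\beta_i)|u_i|^q,\qquad V_+=V+\mathrm{diag}\{2\sigma'(2\beta_i)\}.
\]
If $U(a_i)=u_i$ and $U(b_i)=-u_i$, the net current out of $a_i$, and into $b_i$, is $(V_+u)_i$. Lemma \ref{network} therefore gives \eqref{P1} with $\cE_q^+(u)$ on the right, and $\cE_1^+(V_+^{-1}1_\alpha)\le C\ell_\alpha$.

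With $u_i^{(s)}=\sgn(u_i)1(|u_i|>s)$ we have
\begin{equation}\label{coarea}
\cE_1(u)=\int_0^\infty\cE_1(u^{(s)})\,ds\ge\lambda\|u\|_\infty/2 .
\end{equation}
Hence $(V_+^{-1})_{i,i}\le C(1+|\beta_i|)/\lambda$, and so $|u_i|^q\le C(1+|\beta_i|)\cE_q^+(u)/\lambda$ for $q=1,2$.

Let $n_m$ be the number of $i$ with $m\le\beta_i<m+1$, and let $T_m$ be the sum of $(1+|\beta_i|)\sigma'(2\beta_i)|u_i|^q$ over them. The last bound gives
\[
T_m\le Cn_m(1+|m|)^2e^{-2|m|}\cE_q^+(u)/\lambda .
\]
If $n_m\ge3$, averaging the identity $2u_i=u_{\{i,j\}}+u_{\{i,l\}}-u_{\{j,l\}}$ over triples of these vertices also gives $T_m\le C(1+|m|)\cE_q^+(u)/n_m$. Use the first bound if $n_m\le2$ and the geometric mean of the two otherwise. Then $\sum_mT_m\le C\lambda^{-1/2}\cE_q^+(u)$.

For large $\lambda$ it follows that $\cE_q^+\le2\cE_q$, which proves \eqref{P1}. The vector $u=V^{-1}1_\alpha$ equals $V_+^{-1}\{1_\alpha+\sum_i\sigma'(2\beta_i)u_i1_{\{i,i\}}\}$, so $\cE_1^+(u)\le C\ell_\alpha+C\lambda^{-1/2}\cE_1^+(u)$. Thus $\cE_1(u)\le C\ell_\alpha$, and \eqref{P2} follows from \eqref{P1} and \eqref{coarea}.
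\end{proof}

\section*{Appendix 2}
Throughout this appendix $D$ exceeds a large absolute constant. Let $\mathcal P$ be the convex hull of the degree sequences. The map from the parameter to the expected degree vector is a diffeomorphism of $R^t$ onto the interior of $\mathcal P$, with derivative $V(\theta)$ (Barndorff-Nielsen, 1978, Ch.~9). For $y$ in that interior, let $\theta=\theta(y)$ be its preimage, and put
\[
\xi=y-E(d),\quad Q(y)=\xi^TV^{-1}\xi,\quad\delta=\theta-\beta,\quad\tau_i=\max\{-1,\min(1,\delta_i)\}.
\]
Let $\mathcal B$ be the convex set of interior points with $Q(y)<4t$. For $|x|\le L_t+1$ define
\begin{gather*}
F(x)=\sum_{j=1}^t\sigma(x+\beta_j),\quad\Psi(x)=\sum_{j=1}^t\sigma(x+\theta_j),\quad v(x)=F'(x),\\
H(x,y)=\frac{\Psi(x)-F(x)}{v(x)},\quad\pi_j=\frac{\sigma'(x+\beta_j)}{v(x)},\quad\hat\pi_j=\frac{\sigma'(x+\theta_j)}{v(x)} .
\end{gather*}
Then $v(x)\ge cD$, $v(\beta_i)=v_i+O(1)$ and $F(\beta_i)=E(d_i)+O(1)$. For any set $K$ of vertices,
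\begin{equation}\label{clique}
\sum_{\alpha\subset K}u_\alpha^2\ge(|K|-2)\sum_{k\in K}u_k^2 .
\end{equation}
In particular $V\succeq cDI_t$.

\begin{lemma}\label{energy}
If $y\in\mathcal B$ and $|x|\le L_t+1$, then
\[
|H(x,y)|+\|\hat\pi-\pi\|_1\le CD^{-1/2},\qquad|H(x,y)-\pi^T\tau|\le C/D,\qquad\|V\tau-\xi\|_1\le Ct .
\]
\end{lemma}

\begin{proof}
Let $q_\alpha=\sigma(\theta_\alpha)-\sigma(\beta_\alpha)$, so that $\xi=\sum q_\alpha1_\alpha$. Since $\tau_\alpha$ lies between $0$ and $\delta_\alpha$, and $|\tau_\alpha|\le2$, we have $q_\alpha\tau_\alpha\ge e^{-2}w_\alpha\tau_\alpha^2$. Also $\sum q_\alpha\tau_\alpha=\xi^T\tau\le2t^{1/2}\|\tau\|_V$. Therefore
\begin{equation}\label{en}
\sum_\alpha q_\alpha\tau_\alpha\le Ct,\qquad\sum_k\tau_k^2\le Ct/D .
\end{equation}
Let $K$ be the set of $k$ with $\sigma'(x+\beta_k)\le2v(x)/t$ and $|\delta_k|\le1/2$. By Markov's inequality and \eqref{en}, $|K|\ge t/3$. As $|x-\beta_k|+|x+\beta_k|\le2L_t+2$, we have $e^{|x-\beta_k|}\le Cv(x)/D$ for $k\in K$. Hence
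\begin{equation}\label{star}
\sigma'(x+z)\le CD^{-1}v(x)\,\sigma'(\beta_k+z)\quad(k\in K,\ z\in R).
\end{equation}

Put $r_j=\sigma(x+\theta_j)-\sigma(x+\beta_j)$ and fix $k\in K$. Suppose $j\ne k$ and $|\tau_j|\ge2|\tau_k|$, and let $\alpha=\{j,k\}$. Then $|\tau_j|\le2|\tau_\alpha|$ and $|\delta_k|\le\min(1,|\delta_j|)/2$. The integral of $\sigma'(\beta_\alpha+s)$ from $0$ to $\delta_j$ is therefore, in absolute value, at most $1+e^{1/2}$ times its integral from $0$ to $\delta_\alpha$, which is $q_\alpha$. Integrating \eqref{star} gives $r_j\tau_j\le CD^{-1}v(x)q_\alpha\tau_\alpha$. For every other $j$ we have $|\delta_j|\le2|\tau_k|\le1$, so $r_j\tau_j\le Cv(x)\pi_j\tau_k^2$. Summing over $j$, averaging over $k\in K$ and using \eqref{en}, we get
\[
\sum_jr_j\tau_j\le Cv(x)/D .
\]
Considering $|\delta_j|\le1$ and $|\delta_j|>1$ separately shows that both $v(x)\pi_j\tau_j^2$ and $|r_j-v(x)\pi_j\tau_j|$ are at most $Cr_j\tau_j$. This gives the second assertion and, by the Cauchy--Schwarz inequality, $\sum|r_j|\le Cv(x)D^{-1/2}$. The first assertion follows since $v(x)|\hat\pi_j-\pi_j|\le|r_j|$.

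The $i$th equation for $\theta$ is $\Psi(\theta_i)-\sigma(2\theta_i)=y_i$. Thus
\begin{equation}\label{vertex}
\Psi(\theta_i)-\Psi(\beta_i)=\xi_i-v(\beta_i)H(\beta_i,y)+O(1),\qquad\Psi'(x)=v(x)\{1+O(D^{-1/2})\}
\end{equation}
for $|x|\le L_t+1$. Since $\Psi$ is increasing on the whole line,
\begin{equation}\label{tau}
|\tau_i|\le C(|\xi_i|/v_i+D^{-1/2}).
\end{equation}
Fix $c_0>0$ such that $|\xi_i|\le2c_0v_i$ implies $|\delta_i|\le1/2$, and let $Z=\{i:|\xi_i|>c_0v_i\}$. Since $\sum\xi_i^2/v_i\le2Q(y)$,
\begin{equation}\label{bad}
\sum_{i\in Z}(v_i+|\xi_i|)\le Ct .
\end{equation}
This bounds the contribution of $Z$ to $\|V\tau-\xi\|_1$. If $i\notin Z$ and $\alpha=\{i,j\}$, then either $\tau_\alpha=\delta_\alpha$ or $|\tau_\alpha|\ge1/2$. In both cases $|w_\alpha\tau_\alpha-q_\alpha|\le Cq_\alpha\tau_\alpha$, and \eqref{en} gives the last assertion.
\end{proof}

\begin{lemma}\label{gradient}
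Let $y\in\mathcal B$ and $|x|\le L_t+1$. The gradient $g=\nabla_yH(x,y)=V(\theta)^{-1}\hat\pi$ satisfies $\|g\|_\infty+\|g\|_V^2\le C/(tD)$. If $y^\gamma=y+s_\gamma1_\gamma\in\mathcal B$ and $|s_\gamma|\le1$ for all $\gamma$, then
\[
\sum_\gamma w_\gamma\{H(x,y^\gamma)-H(x,y)\}^2\le C/(tD).
\]
\end{lemma}

\begin{proof}
Write $\cN(u)=u^TV(\theta)u$. For $k\in K$, \eqref{star} gives $\sigma'(\theta_j+\theta_k)\ge cD\hat\pi_j$. Moreover,
\begin{equation}\label{sob}
\frac1{|K|}\sum_{k\in K}u_k^2\le\frac{C\cN(u)}{tD},\qquad\sum_j\hat\pi_ju_j^2\le\frac{C\cN(u)}{tD}.
\end{equation}
The first inequality follows from \eqref{clique}. For the second, multiply $u_j^2\le2(u_j+u_k)^21(j\ne k)+2u_k^2$ by $\hat\pi_j$, sum over $j$ and average over $k\in K$.

Choose $j$ with $|g_j|=M=\|g\|_\infty$. All the numbers $g_j+g_k$ have the same sign, so
\[
\hat\pi_j=\sum_{k\ne j}\sigma'(\theta_j+\theta_k)|g_j+g_k|\ge cD\hat\pi_j\sum_{k\in K}(M-|g_k|).
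\]
As $\cN(g)=\hat\pi^Tg\le2M$, \eqref{sob} yields $M\le C/(tD)+C\{M/(tD)\}^{1/2}$, so $M\le C/(tD)$. By \eqref{bad},
\[
\|g\|_V^2\le e\cN(g)+4M^2\sum_{i\in Z}v_i\le C/(tD).
\]

In the last assertion, the pairs that meet $Z$ contribute at most $Ct/(tD)^2$, by \eqref{bad} and the uniform bound on the gradient. If $\gamma=\{i,j\}$ does not meet $Z$, then $|\delta_i|,|\delta_j|\le1/2$ on the whole segment from $y$ to $y^\gamma$. At a point of this segment put $u=V(\theta)^{-1}1_\gamma$. The second derivative of $H$ in the direction $1_\gamma$ is
\[
\frac1{v(x)}\sum_k\sigma''(x+\theta_k)u_k^2-\sum_\alpha\sigma''(\theta_\alpha)g_\alpha u_\alpha^2,
\]
which is at most $C\cN(u)/(tD)$ in absolute value. By \eqref{vertex} and \eqref{sob}, both at $x=\theta_i$,
\[
cv_iu_i^2\le\sum_{k\ne i}\sigma'(\theta_i+\theta_k)\{2(u_i+u_k)^2+2u_k^2\}\le C\cN(u),
\]
and similarly for $j$. Since $\cN(u)=u_i+u_j$, we get $\cN(u)\le C(v_i^{-1}+v_j^{-1})$. By Taylor's theorem these pairs contribute at most $2\|g\|_V^2+C(tD)^{-2}\sum_iv_i^{-1}\le C/(tD)$.
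\end{proof}

By Lemma \ref{gradient}, $H$ is Lipschitz in $y$, uniformly in $x$. It therefore extends continuously to the closure of $\mathcal B$, which contains every degree sequence with $Q(d)<4t$. Let
\[
\chi(d)=\max[0,\min\{1,3-Q(d)/t\}],\qquad\bar H(x,d)=\chi(d)H(x,d),
\]
with $\bar H=0$ where $\chi=0$. From now on $\xi=d-E(d)$.

\begin{lemma}\label{ES}
We have $\pr\{Q(d)>2t\}\le10/t$. For $|x|\le L_t+1$,
\[
|E\{\bar H(x,d)\}|\le C/D,\qquad\var\{\bar H(x,d)\}\le C/(tD).
\]
\end{lemma}

\begin{proof}
We have $E\{Q(d)\}=\sum w_\gamma R_{\gamma,\gamma}=t$ and $R_{\gamma,\gamma}\le C/D\le1$. Since $Q(d^\gamma)-Q(d)=\pm2(V^{-1}\xi)_\gamma+R_{\gamma,\gamma}$,
\begin{equation}\label{Q}
\sum_\gamma w_\gamma E[\{Q(d^\gamma)-Q(d)\}^2]\le10t .
\end{equation}
The first assertion follows from \eqref{es} and Chebyshev's inequality.

Lemma \ref{gradient} at $y=E(d)$ applies to $g_0=V^{-1}\pi$. Since $\pi^T\tau-g_0^T\xi=g_0^T(V\tau-\xi)$ on $\mathcal B$, Lemma \ref{energy} and continuity give $|H(x,d)-g_0^T\xi|\le C/D$ when $Q(d)<4t$. Also $E|g_0^T\xi|\le\|g_0\|_V\le C/D$, because $t\ge D$. This bounds the mean.

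A flip changes $Q^{1/2}$ by at most one. So either $\chi(d)=\chi(d^\gamma)=0$, or both points have $Q<4t$ and
\[
|\bar H(x,d^\gamma)-\bar H(x,d)|\le\chi(d)|H(x,d^\gamma)-H(x,d)|+CD^{-1/2}t^{-1}|Q(d^\gamma)-Q(d)| .
\]
For the first term, apply Lemma \ref{gradient} to $(1-\epsilon)d+\epsilon E(d)$ and $(1-\epsilon)d^\gamma+\epsilon E(d)$, and let $\epsilon\to0$. For the second, use \eqref{Q}. Then \eqref{es} gives the variance bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{box}]
(a) With probability tending to one, $Q(d)\le2t$ and $|\xi_i|\le c_0v_i$ for $i\le r$; we work on this event. The loglikelihood has bounded Hessian, so its gradient tends to zero along any maximizing sequence. Such a sequence thus has the form $\theta(y^{(n)})$ with $y^{(n)}\to d$. Put $\Psi(x)=F(x)+v(x)H(x,d)$. Every limit point of $\theta_i(y^{(n)})$ lies within $1/2$ of $\beta_i$ and solves $\Psi(x)-\sigma(2x)=d_i$. The bounds on difference quotients of $\Psi$ given by \eqref{vertex} pass to the limit, so there is only one such solution. Hence $\hat\beta_i$ is defined.

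By Lemma \ref{ES} and the intermediate value theorem, the equation
\[
F(x)+v(x)E\{\bar H(x,d)\}=F(\beta_i)
\]
has a root $x=\beta_i+b_i$ with $|b_i|\le C/D$. The variance bound at this nonrandom point gives
\[
\Psi(\hat\beta_i)-\Psi(\beta_i+b_i)=\xi_i+O(1)+O_p\{v_i(tD)^{-1/2}\}.
\]
By \eqref{tau}, $\hat\beta_i-\beta_i=O_p(D^{-1/2})$. By \eqref{vertex}, the left-hand side is therefore $v_i(\hat\beta_i-\beta_i-b_i)\{1+O_p(D^{-1/2})\}$. Since $cD\le v_i\le t$, the stated expansion follows. After the edges among the first $r$ vertices are deleted, their degrees are independent sums of bounded independent variables with diverging variances. Lindeberg's theorem gives the joint limit.

(b) As in Vojnovi\'c \& Wang (2026), we use separating vectors. If \eqref{mle} has no solution, then $d$ maximizes $u^Ty$ over $y\in\mathcal P$ for some $u\ne0$. So $\alpha$ is an edge if $u_\alpha>0$ and a non-edge if $u_\alpha<0$. This remains true when each $u_i$ is replaced by its sign. A sign vector with $k$ nonzero entries prescribes at least $k(t-k)+k(k-2)/4$ edge indicators.

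Each prescription fails with probability at least $\sigma(-2L_t)=D/(t+D)$. Write this as $(\log t+\omega)/t$; then $\omega\to\infty$. The probability that there is no solution is at most
\[
\sum_{k=1}^t\Bigl(\frac{2et}k\Bigr)^k\exp\Bigl\{-k\Bigl(t-\frac{3k}4-\frac12\Bigr)\frac{\log t+\omega}t\Bigr\}\le\sum_{k=1}^t\bigl(Ck^{-1}t^{k/t}e^{-\omega/4}\bigr)^k .
\]
By convexity of its logarithm, $k^{-1}t^{k/t}\le2$ for $1\le k\le t$. Hence the sum tends to zero.
\end{proof}

\section*{Appendix 3}
\begin{proof}[Proof of Theorem \ref{oneside}]
Constants in this proof may depend on $L_0$. Put $x_k=e^{\beta_k}$ and $S=\sum x_k$. Then $v_k\le x_kS$, so $S\to\infty$ and $\sum v_k\le S^2$. Also $\sum E(\xi_k^4)\le CS^3$, whence $\|\xi\|_\infty=o_p(S)$.

On $\mathcal X=[0,2e^{L_0}]$, the function $f(x)=\sum_kxx_k/(1+xx_k)$ satisfies $cS\le f'\le S$ and $|f''|\le CS$, and $E(d_k)=f(x_k)+O(x_k^2)$. With probability tending to one, all the numbers $\tilde x_k=f^{-1}(d_k)$ therefore lie in $\mathcal X$. We show that they nearly solve the likelihood equations.

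For $x\in\mathcal X$ let $\phi_x=f^{-1}/(1+xf^{-1})$, a function on $f(\mathcal X)$. Then $|\phi_x'|+|\partial_x\phi_x'|\le C/S$ and $|\phi_x''|\le C/S^2$. Hence
\[
T(x)=\sum_k\Bigl(\frac{\tilde x_k}{1+x\tilde x_k}-\frac{x_k}{1+xx_k}\Bigr)=\sum_k\phi_x'\{E(d_k)\}\xi_k+O\Bigl(1+S^{-2}\sum_k\xi_k^2\Bigr).
\]
The linear term and its derivative in $x$ have mean zero and bounded variance, so $\sup_{\mathcal X}|T|=O_p(1)$. Let $I=\{j:d_j>0\}$ and $\tilde\theta_j=\log\tilde x_j$ for $j\in I$. Since $d_j\asymp S\tilde x_j$, uniformly in $j\in I$ we have
\begin{equation}\label{near}
\sum_{k\in I\setminus\{j\}}\sigma(\tilde\theta_j+\tilde\theta_k)=f(\tilde x_j)+\tilde x_jT(\tilde x_j)+O(\tilde x_j^2)=d_j\{1+O_p(1/S)\}.
\end{equation}

Let $\tilde V$ be the information matrix on $I$ at $\tilde\theta$. As $\sum\tilde x_k=S+T(0)$, with probability tending to one its entries satisfy $\tilde v_j\asymp d_j$ and $\tilde v_{j,k}/\tilde v_j\asymp\pi_k$ for $k\ne j$, where $\pi_k=\tilde x_k/\sum_l\tilde x_l\le C/S$. We claim that
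\begin{equation}\label{stable}
\max_j|(\tilde Vu)_j|/\tilde v_j\ge c\|u\|_\infty .
\end{equation}
Suppose $u_j=\|u\|_\infty=1$, and let $\eta$ be the left-hand side. Row $j$ gives $\sum_k\pi_k(1+u_k)\le C(\eta+1/S)$. If $\eta+1/S$ is small, some $u_l$ is negative, and row $l$ gives $-\eta\le-1+C(\eta+1/S)$, which is impossible. This proves \eqref{stable}.

For $\|u\|_\infty\le1$, replacing $\tilde\theta$ by $\tilde\theta+u$ changes the left-hand side of \eqref{near} by $(\tilde Vu)_j+O(\tilde v_j\|u\|_\infty^2)$. By \eqref{near}, \eqref{stable} and Brouwer's theorem, the likelihood equations of the graph on $I$ have a solution $\tilde\theta+u$ with $\|u\|_\infty=O_p(1/S)$.

The full loglikelihood is that of the graph on $I$ plus negative terms, which vanish as the parameters outside $I$ tend to $-\infty$. Every maximizing sequence is thus maximizing for the graph on $I$, and so converges on $I$ to $\tilde\theta+u$. Finally, for $i\le r$, we have $i\in I$ with probability tending to one, and Taylor expansion of $\sum_k\sigma(\tilde\theta_i+\beta_k)=d_i$ gives $\tilde\theta_i-\beta_i=\xi_i/v_i+O_p(1/v_i)$. Since $1/S\le C/v_i$, the same expansion holds for $\hat\beta_i$. Normality follows as in Theorem \ref{box}.
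\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
\emph{Existence.} Put $z=V^{-1}\xi$, $|u|_\ell=\max_\alpha|u_\alpha|/\ell_\alpha$ and $\rho_\gamma(s)=\sigma(\beta_\gamma+s)-\sigma(\beta_\gamma)-w_\gamma s$. In terms of $\delta=\hat\beta-\beta$, equations \eqref{mle} are
\begin{equation}\label{fixed}
\delta=z-V^{-1}\sum_\gamma\rho_\gamma(\delta_\gamma)1_\gamma .
\end{equation}
We have $|\rho_\gamma'(s)|\le w_\gamma|s|e^{|s|}$. Let $M_{\alpha,\gamma}=2\epsilon\ell_\gamma e^{2\epsilon\ell_\gamma}w_\gamma|R_{\alpha,\gamma}|$. By Proposition \ref{inverse} we can fix an absolute constant $0<\epsilon<1/20$ such that
\begin{equation}\label{contract}
\sum_\gamma M_{\alpha,\gamma}\ell_\gamma\le\ell_\alpha/2,\qquad V(\beta+u)\succeq V/2\quad(|u|_\ell\le2\epsilon).
\end{equation}
On the event $\mathcal A=\{|z|_\ell\le\epsilon\}$, the right-hand side of \eqref{fixed} is a contraction of the ball $|\delta|_\ell\le2\epsilon$, so $\hat\beta$ exists.

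Let $\mathcal A'=\{|z|_\ell\le\epsilon/2\}$. Each $z_\alpha$ is a sum of independent centred terms. By \eqref{P2}, these terms and the variance $R_{\alpha,\alpha}$ are bounded by $C\ell_\alpha/\lambda$. Bernstein's inequality gives $\pr(\mathcal A')\ge1-t^2e^{-c\lambda}\ge1-1/t$ if $C_0$ is large. Also by \eqref{P2}, a single flip takes a graph in $\mathcal A'$ to a graph in $\mathcal A$.

\emph{The mean.} If $\delta$ and $\delta'$ are the solutions for $z$ and $z'$, with $|z|_\ell,|z'|_\ell\le\epsilon$, then
\begin{equation}\label{lip}
|\delta_\alpha-\delta_\alpha'|\le|z_\alpha-z_\alpha'|+\sum_\gamma M_{\alpha,\gamma}|\delta_\gamma-\delta_\gamma'| .
\end{equation}
By \eqref{contract}, nonnegative numbers satisfying $N_\alpha\le\kappa\ell_\alpha+\sum_\gamma M_{\alpha,\gamma}N_\gamma$ for all $\alpha$ satisfy $N_\alpha\le2\kappa\ell_\alpha$. Taking $z'=\delta'=0$ in \eqref{lip} and using Minkowski's inequality, we obtain
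\begin{equation}\label{moment}
E(\delta_\alpha^21_{\mathcal A})\le C\ell_\alpha^2/\lambda .
\end{equation}
Let $\zeta=(\delta-z)1_{\mathcal A}$ and $b=E(\zeta)$. By \eqref{fixed}, \eqref{moment} and \eqref{P2},
\[
2|b_i|\le C\lambda^{-1}\sum_\gamma|R_{\{i,i\},\gamma}|\,w_\gamma\ell_\gamma^2e^{2\epsilon\ell_\gamma}\le C(1+|\beta_i|)/\lambda .
\]

\emph{The variance.} On $\mathcal A'$, let $\Delta^\gamma$ be the change in $\hat\beta$ when $\gamma$ is flipped. By \eqref{contract}, $\|\Delta^\gamma\|_V^2\le4R_{\gamma,\gamma}\le C\ell_\gamma/\lambda$. By \eqref{P1}, $\sum_\gamma w_\gamma\ell_\gamma R_{\alpha,\gamma}^2\le CR_{\alpha,\alpha}$. So \eqref{lip} and Minkowski's inequality, now with the weights $w_\gamma\ell_\gamma$ on the flips, give
\begin{equation}\label{flips}
\sum_\gamma w_\gamma\ell_\gamma(\Delta_\alpha^\gamma)^2\le C\ell_\alpha^2/\lambda .
\end{equation}
Put $g=V^{-1}a$ and $\hat g=V(\hat\beta)^{-1}a$, so that $\|\hat g\|_V\le2\|g\|_V$. Taylor's theorem gives
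\[
\pm1_\gamma=V(\hat\beta)\Delta^\gamma+\sum_\alpha s_\alpha^\gamma1_\alpha,\qquad|s_\alpha^\gamma|\le w_\alpha e^{2\epsilon\ell_\alpha}(\Delta_\alpha^\gamma)^2 .
\]
The flip therefore changes $a^T\zeta$ by $\pm(\hat g-g)_\gamma-\sum_\alpha s_\alpha^\gamma\hat g_\alpha$.

For the first term, the identity $V(\hat\beta)(\hat g-g)=\{V-V(\hat\beta)\}g$, together with \eqref{contract}, \eqref{moment} and \eqref{P1}, gives
\[
E(\|\hat g-g\|_V^21_{\mathcal A})\le4\sum_\alpha w_\alpha e^{4\epsilon\ell_\alpha}g_\alpha^2E(\delta_\alpha^21_{\mathcal A})\le C\|g\|_V^2/\lambda .
\]
For the second, the Cauchy--Schwarz inequality, \eqref{flips} and \eqref{P1} give
\[
\sum_\gamma w_\gamma\Bigl(\sum_\alpha s_\alpha^\gamma\hat g_\alpha\Bigr)^2\le\sum_\gamma w_\gamma\|\Delta^\gamma\|_V^2\sum_\alpha w_\alpha e^{4\epsilon\ell_\alpha}\hat g_\alpha^2(\Delta_\alpha^\gamma)^2\le C\|g\|_V^2/\lambda^2 .
\]
For every graph, $|a^T\zeta|\le\|g\|_V\|\zeta\|_V\le t^2\|g\|_V$, because $\ell_\alpha\le t$. The complement of $\mathcal A'$ thus contributes at most $4t^8e^{-c\lambda}\|g\|_V^2$ to the sum in \eqref{es}. For large $C_0$ we conclude that
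\[
\var(a^T\zeta)\le C\|g\|_V^2/\lambda=C\,a^TV^{-1}a/\lambda .
\]

\emph{The limit.} On $\mathcal A$ we have $a^T(\hat\beta-\beta-b)=g^T\xi+a^T(\zeta-b)$, and the last term is $o_p(\|g\|_V)$. The variable $g^T\xi$ is a sum of independent centred terms with total variance $\|g\|_V^2$. Since $|g_\alpha|\le R_{\alpha,\alpha}^{1/2}\|g\|_V$, Proposition \ref{inverse} bounds the sum of their third absolute moments by
\[
\sum_\alpha w_\alpha|g_\alpha|^3\le C\lambda^{-1/2}\|g\|_V^3 .
\]
Lyapunov's theorem completes the proof.
\end{proof}

\end{document}
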